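\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\T{{\mathcal T}}
\def\Norm{{\mathrm{Norm}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Inequivalence of Feng--Xiang difference sets]{Elementary proofs of the inequivalence of Feng--Xiang and Paley difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020). Primary 05B10; Secondary 11T22.}
\keywords{skew Hadamard difference set, triple intersection number, Frobenius automorphism}

\begin{abstract}
In 2013, Momihara proved two theorems on the triple intersection numbers, modulo a prime, of lifts of Feng--Xiang skew Hadamard difference sets. Together with a computer calculation, they show that infinitely many of these sets are inequivalent to the Paley difference sets. In this paper, we prove the first theorem by counting Frobenius orbits and the second by reading off one coefficient of a polynomial. We also remove the computer calculation: a short direct argument shows that a Feng--Xiang difference set is equivalent to the Paley difference set only when it is the set of nonzero squares or the set of nonsquares.
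\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite abelian group, written additively. A subset $D$ of $G$ is a {\it difference set} if all nonzero elements of $G$ have the same number of representations $x-y$ with $x,y\in D$. It is {\it skew Hadamard} if, in addition, $D$ and $-D$ partition $G\setminus\{0\}$. Two difference sets in $G$ are {\it equivalent} if an automorphism of $G$ carries one to a translate of the other.

For a prime power $q\equiv 3\pmod 4$, the set $P$ of nonzero squares of $\F_q$ is a skew Hadamard difference set in $(\F_q,+)$, the {\it Paley difference set}. The first abelian examples inequivalent to it were found by Ding and Yuan \cite{DY}, and Muzychuk \cite{Mu} obtained many more in elementary abelian groups of order $q^3$.

We are concerned with examples made of cyclotomic classes. For a primitive element $\omega$ of $\F_q$ and a divisor $N$ of $q-1$, write $C_i=\omega^i\langle\omega^N\rangle$ for $i\in\Z/N\Z$. The following construction is due to Feng and Xiang. We state it in the more general form of Chen and Feng (see also \cite[Section~2.3]{Mo2}).

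\begin{theorem}[{\cite[Theorem 3.2]{FX}, \cite[Theorem 1.4]{CF}}]\label{FX}
Let $q=p^n\equiv 3\pmod 4$ with $p$ prime. Let $M>1$ be an odd divisor of $q-1$ such that $2$ is congruent to a power of $p$ modulo $M$, and put $N=2M$. If $I\subseteq\Z/N\Z$ contains exactly one of $i$ and $i+M$ for each $i$, then $D=\bigcup_{i\in I}C_i$ is a skew Hadamard difference set in $(\F_q,+)$.
\end{theorem}

In \cite{FX}, $M$ is a power of a prime $p_1\equiv 7\pmod 8$ and $p$ has order $\phi(N)/2$ modulo $N$. Then $p$ generates the squares in $(\Z/M\Z)^\ast$, and $2$ is one of them. We call every set in Theorem~\ref{FX} a {\it Feng--Xiang difference set}, and we keep the notation and hypotheses of that theorem throughout. Note that $n$ is odd and $-1\in C_M$. For an odd positive integer $t$, the {\it lift} of $D$ to $\F_{q^t}$ is
\[
D_t=\{x\in\F_{q^t}\mid \Norm(x)\in D\},\qquad \Norm(x)=x^{(q^t-1)/(q-1)}.
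\]
This is the Feng--Xiang difference set in $\F_{q^t}$ with the same index set $I$, taken with respect to a primitive element of norm $\omega$. For a unit $s$ of $\Z/N\Z$, put $D^{(s)}=\bigcup_{i\in I}C_{si}$.

Momihara \cite{Mo} proved two theorems on the triple intersection numbers of $D_t$, one modulo $t$ when $t$ is a prime, and one modulo $p$. Applying them to an example in $\F_{11^3}$ computed with Magma, he concluded that infinitely many Feng--Xiang difference sets are inequivalent to the Paley difference sets. His proofs expand the intersection numbers in complex characters and use Weil's theorem on character sums over extension fields. The second proof also uses Jacobi sums, the evaluation of index $2$ Gauss sums, and the Davenport--Hasse lifting formula. The later papers \cite{MWX,Mo2} refer to \cite{Mo} for the inequivalence, and we know of no other proof.

In this paper, we prove both theorems without these tools, and in the generality of Theorem~\ref{FX} (Theorems~\ref{modt} and~\ref{modp}). We then show that $D$ is equivalent to $P$ only if $D=\pm P$ (Theorem~\ref{ineq}). This gives the inequivalence with no computation, and it answers the first problem in \cite[Section~4]{Mo}. The proofs use only basic properties of finite fields and Lucas' theorem on binomial coefficients. In particular, they never use the fact that $D$ is a difference set.

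The plan is as follows. Section~\ref{Sec2} contains the facts on finite fields needed for Theorems~\ref{modp} and~\ref{ineq}; Theorem~\ref{modt} needs none of them. Section~\ref{Sec3} gives the three proofs, which are independent of each other. Section~\ref{Sec4} comments on their scope.

\section{Preliminaries on characters and additive maps}\label{Sec2}
We use characters with values in $\F_q$. Let $\mu_N\subseteq\F_q^\ast$ be the group of $N$th roots of unity, and for $t\ge1$ put
\[
\chi_t(x)=x^{(q^t-1)/N},\qquad x\in\F_{q^t}.
\]
Then $\chi_t=\chi_1\circ\Norm$ maps $\F_{q^t}^\ast$ onto $\mu_N$. Since $D$ is a union of fibres of $\chi_1$, we have
\begin{equation}\label{chi}
D_t=\chi_t^{-1}(\chi_1(D)),\qquad\text{and}\qquad \chi_t(y)=\chi_1(y^t)\ \text{ for } y\in\F_q.
\end{equation}

Let $A=\{0\}\cup\{1,3,\ldots,N-1\}$, let $[u]$ be the least nonnegative residue of $u$ modulo $N$, and let $\rho$ be a power of $p$ with $\rho\equiv2\pmod M$. The average computed in the next proof is known in connection with pure Gauss sums; see \cite{Ev} and \cite[Section~2.2]{Mo2}.

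\begin{lemma}\label{avg}
For $i_1,i_2,i_3\in A$, there is $k\ge1$ with $[\rho^ki_1]+[\rho^ki_2]+[\rho^ki_3]<2N$.
\end{lemma}

\begin{proof}
Every integer $w$ satisfies $[w]+[w+M]=M+[2w]$. If $u$ is odd, then $\rho u+M\equiv 2u\pmod N$, and so
\[
[\rho u]=M+[2\rho u]-[2u].
\]
For odd $i$, add these equations for $u=i,\rho i,\ldots,\rho^{n-1}i$. Since $\rho^n\equiv1\pmod N$, we get $\sum_{k=1}^n[\rho^ki]=nM$. For $i=0$ the sum is $0$. Hence the average of $[\rho^ki_1]+[\rho^ki_2]+[\rho^ki_3]$ over $1\le k\le n$ is at most $3M<2N$.
\end{proof}

This lemma lowers the degree far enough for the classical computation of the Hasse invariant of an elliptic curve (cf.\ \cite[Section~V.4]{Si}) to apply to our sums.

\begin{proposition}\label{sum}
Let $f(X)=X^{i_1}(X+1)^{i_2}(X+a)^{i_3}$, where $a\in\F_p$ and $i_1,i_2,i_3\in A$. There is $c\in\F_p$ such that
\[
S_t(i_1,i_2,i_3):=\sum_{x\in\F_{q^t}}\chi_t(f(x))=-c^t\qquad\text{for all } t\ge1.
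\]
\end{proposition}

\begin{proof}
The substitution $x\mapsto x^{\rho^k}$ permutes $\F_{q^t}$ and, as $a\in\F_p$, multiplies $i_1,i_2,i_3$ by $\rho^k$. Reducing the new exponents modulo $N$ changes no term of the sum, because a nonzero exponent is odd and so stays nonzero. By Lemma~\ref{avg}, we may therefore assume that $\deg f<2N$.

Then $F=f^{(q-1)/N}\in\F_p[X]$ has degree less than $2(q-1)$. Let $c$ be its coefficient of $X^{q-1}$. We have $\chi_t(f(x))=H(x)$, where
\[
H(X)=F(X)^{1+q+\cdots+q^{t-1}}=F(X)F(X^q)\cdots F(X^{q^{t-1}})
\]
has degree less than $2(q^t-1)$. The sum of $x^m$ over $\F_{q^t}$ is $-1$ if $m$ is a positive multiple of $q^t-1$, and is $0$ for all other $m\ge0$. So $-S_t(i_1,i_2,i_3)$ is the coefficient of $X^{q^t-1}$ in $H$. Suppose that
\[
m_0+m_1q+\cdots+m_{t-1}q^{t-1}=q^t-1,\qquad 0\le m_i<2(q-1).
\]
Reduction modulo $q$ gives $m_0=q-1$. Subtracting $m_0$, dividing by $q$ and repeating, we find that every $m_i$ is $q-1$. Hence the coefficient is $c^t$.
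\end{proof}

The remaining two lemmas are used only for Theorem~\ref{ineq}. The first is the additive case of a theorem of Carlitz \cite{Ca}. We include a proof, which takes from Bruen and Levinger \cite{BL} the idea of using an invariant space of polynomial functions.

\begin{lemma}\label{carlitz}
If an automorphism $\sigma$ of $(\F_q,+)$ satisfies $\sigma(P)=P$, then $\sigma(x)=cx^{p^k}$ for some $c\in\F_q^\ast$ and $0\le k<n$.
\end{lemma}

\begin{proof}
All $n$ digits of $(q-1)/2$ in base $p$ equal $e=(p-1)/2$. Let $B$ be the set of integers $0\le m<q$ with no digit greater than $e$. By Lucas' theorem, these are exactly the $m$ with $p\nmid\binom{(q-1)/2}{m}$. The functions $x^m$, $0\le m<q$, form a basis of the space of functions $\F_q\to\F_q$. Let $V$ be the span of those with $m\in B$.

By hypothesis, $(\sigma(x)+\sigma(y))^{(q-1)/2}=(x+y)^{(q-1)/2}$ for all $x,y$. So the function $x\mapsto(\sigma(x)+z)^{(q-1)/2}$ lies in $V$ for each $z\in\F_q$. Modulo $V$, it is a polynomial in $z$ of degree less than $q$ that vanishes at $q$ points, and thus its coefficients vanish. That is, $\sigma(x)^m\in V$ for all $m\in B$.

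Write $\sigma(x)=\sum_{i=0}^{n-1}a_ix_i$, where $x_i=x^{p^i}$, and read subscripts modulo $n$. For $0<j<n$ we have $e+p^j\in B$, so $V$ contains
\[
\sigma(x)^{e+p^j}=\Big(\sum_i a_ix_i\Big)^e\Big(\sum_i a_{i-j}^{p^j}x_i\Big).
\]
This form has degree $e+1<p$. Hence its monomials are distinct basis functions $x^m$, the digits of $m$ being the exponents of the $x_i$. The coefficient $a_i^ea_{i-j}^{p^j}$ of $x_i^{e+1}$ must therefore be $0$. As this holds for all $i$ and all $0<j<n$, only one $a_i$ is nonzero.
\end{proof}

\begin{lemma}\label{order}
Let $h=\omega^N$. If $n=dr$ with $r>1$, then $h^{r(p^d-1)}\ne1$. In particular, $\F_p[h]=\F_q$ and $h\neq1$.
\end{lemma}

\begin{proof}
Since $M>1$, we can write $2\equiv p^j\pmod M$ with $0<j<n$. Thus $n>1$, and the last assertion follows from the first. Moreover, $M$ divides $p^j-2$, $2p^{n-j}-1$ and $2^n-1$. The first two of these give $M^2<2q$.

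Suppose that $h^{r(p^d-1)}=1$. Then the odd number $K=(q-1)/(p^d-1)$ divides $Nr$, and hence $Mr$. Therefore $p^{2d(r-1)}<K^2<2r^2p^{dr}$, that is, $p^{d(r-2)}<2r^2$. As $d$ and $r$ are odd, this forces $d=1$ and $r=n\in\{3,5\}$. Now $K$ divides $n(2^n-1)$, so either $1+p+p^2$ divides $21$ or $1+p+\cdots+p^4$ divides $155$. Both are false for $p=3$, and the divisors are too large for $p\ge7$.
\end{proof}

\section{Triple intersection numbers and inequivalence}\label{Sec3}
Fix $a\in\F_p\setminus\{0,1\}$. For a subset $E$ of a finite field $\F$ of characteristic $p$, an element $b\in\F^\ast$ and a prime $\ell$, put
\[
T_{b,a}(E)=|E\cap(E-b)\cap(E-ab)|,\qquad
\T_\ell(E)=\{T_{b,a}(E)\bmod \ell\mid b\in\F^\ast\}.
\]
The set $\T_\ell(E)$ is the invariant of equivalence introduced in \cite{Mo}. Multiplication by $u\in\F^\ast$ shows that
\begin{equation}\label{scale}
T_{ub,a}(E)=T_{b,a}(E)\qquad\text{if } uE=E.
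\end{equation}
Thus $|\T_\ell(P)|\le2$. For a Feng--Xiang difference set, it suffices to let $b$ run through the first $N$ powers of a primitive element, as is done in \cite{Mo}.

\subsection{Lifts modulo a prime extension degree}
Theorem~7 of \cite{Mo} states that the two sets in the following theorem have the same size.

\begin{theorem}\label{modt}
Let $D$ be a Feng--Xiang difference set and $t$ an odd prime not dividing $M$. Then $\T_t(D_t)=\T_t(D^{(t^{-1})})$.
\end{theorem}

\begin{proof}
Let $b\in\F_q^\ast$. The map $x\mapsto x^q$ fixes $b$ and $ab$ and preserves the norm, so it permutes $D_t\cap(D_t-b)\cap(D_t-ab)$. Its orbits outside $\F_q$ have size $t$, and
\[
D_t\cap\F_q=\{x\in\F_q\mid x^t\in D\}=D^{(t^{-1})}.
\]
Hence $T_{b,a}(D_t)\equiv T_{b,a}(D^{(t^{-1})})\pmod t$.

Now let $b'\in\F_{q^t}^\ast$. Since $\gcd(t,N)=1$, there is $b\in\F_q^\ast$ with $\chi_t(b')=\chi_1(b)^t=\chi_t(b)$. Then $(b'/b)D_t=D_t$ by \eqref{chi}, and $T_{b',a}(D_t)=T_{b,a}(D_t)$ by \eqref{scale}. So no further values occur.
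\end{proof}

\subsection{Lifts modulo the characteristic}
In the next theorem the extension degree need not be a prime.

\begin{theorem}\label{modp}
Let $D$ be a Feng--Xiang difference set, and let $t$ and $t'$ be odd positive integers with $t\equiv t'\pmod{p-1}$. Then $\T_p(D_t)=\T_p(D_{t'})$.
\end{theorem}

\begin{proof}
Let $g\in\F_q[Z]$ be the polynomial of degree less than $N$ that is $1$ on $\chi_1(D)$ and $0$ on the rest of $\mu_N$. By \eqref{chi}, $g(\chi_t(x))$ is the characteristic function of $D_t$ on $\F_{q^t}^\ast$. The condition on $I$ says that $g(z)+g(-z)=1$ for all $z\in\mu_N$. This is then an identity of polynomials, so $g=\sum_{i\in A}c_iZ^i$ for some $c_i\in\F_q$.

Let $b\in\F_{q^t}^\ast$, and put $z=\chi_t(b)$ and
\[
\Phi(x)=g(z\chi_t(x))\,g(z\chi_t(x+1))\,g(z\chi_t(x+a)).
\]
The number $T_{b,a}(D_t)$ counts the $x\ne0,-1,-a$ for which $bx$, $b(x+1)$ and $b(x+a)$ lie in $D_t$. Its image in $\F_q$ is therefore
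\[
\sum_{x\ne0,-1,-a}\Phi(x)=
\sum_{i_1,i_2,i_3\in A}c_{i_1}c_{i_2}c_{i_3}z^{i_1+i_2+i_3}S_t(i_1,i_2,i_3)
-\Phi(0)-\Phi(-1)-\Phi(-a).
\]
By Proposition~\ref{sum}, each $S_t(i_1,i_2,i_3)$ depends on $t$ only modulo $p-1$. The last three terms involve $\chi_t$ only at elements $y\in\F_p$, where $\chi_t(y)=\chi_1(y^t)$ has the same property. Thus $T_{b,a}(D_t)\bmod p$ is determined by $z$ and $t\bmod(p-1)$. For every $t$, the value $z$ runs through all of $\mu_N$ as $b$ varies, and the theorem follows.
\end{proof}

\begin{remark}
Theorem~11 of \cite{Mo} states that $|\T_p(D_t)|=|\T_p(D_{t'})|$ when $t'$ is the iterated digit sum of $t$ in base $p$. Taking the digit sum preserves the residue modulo $p-1$, so that theorem is contained in Theorem~\ref{modp}.
\end{remark}

\subsection{Inequivalence to the Paley difference sets}
To deduce inequivalence from Theorem~\ref{modt} or~\ref{modp}, one needs a starting set whose invariant has at least three elements, and this is where \cite{Mo} uses a computer. The following theorem needs no starting set.

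\begin{theorem}\label{ineq}
A Feng--Xiang difference set $D$ is equivalent to the Paley difference set $P$ if and only if $D=\pm P$, that is, if and only if all elements of $I$ have the same parity.
\end{theorem}

\begin{proof}
Clearly $\pm P$ is equivalent to $P$. Conversely, let $L(D)+y=P$, where $L$ is an automorphism of $(\F_q,+)$ and $y\in\F_q$. Both $D$ and $P$ are invariant under multiplication by $h=\omega^N\ne1$, so the elements of each sum to $0$. Hence $\frac{q-1}{2}\,y=0$, and $y=0$.

It follows that $\sigma(x)=L(hL^{-1}(x))$ preserves $P$. By Lemma~\ref{carlitz}, $\sigma(x)=cx^{p^k}$ with $0\le k<n$. Put $d=\gcd(k,n)$ and $r=n/d$. Then $\sigma^r$ is multiplication by the norm of $c$ from $\F_q$ to $\F_{p^d}$, so $\sigma^{r(p^d-1)}$ is the identity. Thus $h^{r(p^d-1)}=1$, and Lemma~\ref{order} gives $r=1$, that is, $k=0$.

We now have $L(hx)=cL(x)$ for all $x$, and so $L(u(h))=u(c)L(1)$ for all $u\in\F_p[X]$. Since $\F_p[h]=\F_q$, the additive bijection $\tau=L/L(1)$ is also multiplicative. Hence $\tau(P)=P$. Finally, $\tau(D)=L(1)^{-1}P=\pm P$, and therefore $D=\pm P$.
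\end{proof}

\begin{example}
Let $p=11$ and $M=7$, so that $p^2\equiv2\pmod M$. For every odd $t$, exactly $126$ of the $2^7$ index sets give difference sets in $\F_{11^{3t}}$ that are inequivalent to the Paley difference set. In particular, the construction of \cite{FX} yields infinitely many such sets. One of these index sets is $I=\{0,1,6,9,10,11,12\}$, which is treated for certain $t$ in \cite[Examples 10 and 12]{Mo}. For $t=1$, a classification by computer is reported in \cite{CF}.
\end{example}

\section{Concluding remarks}\label{Sec4}
We have given elementary proofs of the two main theorems of \cite{Mo}, and have determined which Feng--Xiang difference sets are equivalent to the Paley difference sets. Two of the proofs use very little about $D$. That of Theorem~\ref{modt} applies to any union of cyclotomic classes whose order is prime to $t$. That of Theorem~\ref{ineq} applies to any skew Hadamard difference set in $\F_q$ that is invariant under multiplication by a nonzero square $h$ with the properties in Lemma~\ref{order}.

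Our arguments leave the following questions unanswered.
\begin{enumerate}
\item[(1)] Let $D\ne\pm P$ be a Feng--Xiang difference set. For which $a\in\F_p\setminus\{0,1\}$, if any, do the numbers $T_{b,a}(D)$ take at least three values?
\item[(2)] If two Feng--Xiang difference sets in $\F_q$ are equivalent, is one always the image of the other under a map $x\mapsto cx^{p^k}$?
\end{enumerate}

\end{document}
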